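\documentclass[12pt]{amsproc}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Conciseness of words of Engel type]{A short proof that words of Engel type are concise in residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word is concise in a group $G$ if it either takes infinitely many values in $G$ or generates a finite verbal subgroup. Detomi, Morigi and Shumyatsky proved that $[w,{}_ny]$ is concise in residually finite groups for every multilinear commutator word $w$. We give a short proof of their theorem, with no separate treatment of soluble groups and no estimates for word values in nilpotent groups. The nilpotency criterion that the proof needs is derived from the classical form of the solution of the restricted Burnside problem.
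\end{abstract}
\maketitle

\section{Introduction}

For a group-word $w$ and a group $G$, write $G_w$ for the set of values of $w$ in $G$ and $w(G)$ for the subgroup that they generate. One calls $w$ concise in a class of groups if, for groups $G$ in that class, finiteness of $G_w$ implies finiteness of $w(G)$. P.~Hall's question whether all words are concise in all groups has a negative answer, due to Ivanov \cite{ivanov}. For residually finite groups no answer appears to be known. Among the words that are concise in all groups are the multilinear commutator words \cite{jcrwilson}. These are defined recursively: a single variable is such a word, and so is $[\alpha,\beta]$ if $\alpha$ and $\beta$ are such words in disjoint sets of variables.

Our conventions are $[x,y]=x^{-1}y^{-1}xy$, $[x,{}_0y]=x$ and $[x,{}_{i+1}y]=[[x,{}_iy],y]$. The subject of this note is the following theorem of Detomi, Morigi and Shumyatsky \cite{dms1}.

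\begin{theorem}\label{main}
Let $w$ be a multilinear commutator word, $y$ a variable not occurring in $w$, and $n\geq1$. Then $v=[w,{}_ny]$ is concise in residually finite groups.
\end{theorem}

The proof in \cite{dms1} first settles the soluble case, by induction along a series of $w(G)$ constructed in \cite{fm}. It then makes $v(G)$ central in several stages, and ends with an estimate for orders of word values in nilpotent groups. The theorem was later extended in \cite{dms2} and \cite{as}, which give bounds for $|v(G)|$ and replace $w$ by a power of $w$. We do not consider these extensions here.

The closest argument to ours is the proof of \cite[Theorem 1.2]{dms2}, and we borrow its first step: choose a normal subgroup $N$ of finite index containing no nontrivial $v$-value. That proof continues with $w(N)$, and so it still needs the soluble-by-finite case, the centrality of $v(G)$ and the estimate in nilpotent groups. Two observations make all three unnecessary.

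First, we replace $w(N)$ by the subgroup generated by all $w$-values \emph{of $G$} that lie in $N$. This subgroup is still generated by right Engel elements, but it has finite index in $w(G)$. It follows quickly that any $g\in G_w$ and $t\in G$ lie in a finitely generated finite-by-nilpotent subgroup $H$. Second, if the prime $p$ does not divide $|G:N|$, then in a finite $p$-quotient of $H$ the element $t$ coincides with one of its powers lying in $N$. So $[g,{}_nt]$ vanishes in all these quotients, and therefore has finite order.

Like the earlier proofs, ours depends on Zelmanov's work through a nilpotency criterion. In \cite{dms1,dms2} the criterion is quoted from \cite{bstt} and rests on Zelmanov's theorem about Lie algebras with a polynomial identity. We prove the case that we need, using from Zelmanov's work only the bound for orders of finite $p$-groups of given exponent.

Section 2 states the classical results to be used, together with the criterion. Section 3 contains two lemmas. Theorem \ref{main} is proved in Section 4 and the criterion in Section 5.

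\section{Engel elements and the restricted Burnside problem}

As usual, $\gamma_i(G)$, $Z_i(G)$ and $G^{(i)}$ denote the terms of the lower central, upper central and derived series, and $G^q$ is the subgroup generated by the $q$th powers. An element $g\in G$ is right Engel if for each $x\in G$ we have $[g,{}_ix]=1$ for some $i$. It is left Engel if the same holds with $[x,{}_ig]$ in place of $[g,{}_ix]$. The following results of Heineken, Gruenberg and Baer can be found in \cite[12.3.1, 12.3.3, 12.3.7]{rob}.

\begin{theorem}\label{engel}
\leavevmode
\begin{enumerate}
\item The inverse of a right Engel element is left Engel.
\item A group generated by finitely many left Engel elements is nilpotent if it is finite or soluble, and hence also if it is soluble-by-finite.
\item If $H$ satisfies the maximal condition on subgroups, then all its right Engel elements lie in $Z_m(H)$ for some $m$.
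\end{enumerate}
\end{theorem}

The next theorem collects what is needed about $p$-groups and linear groups. A finite or polycyclic group has rank at most $r$ if each of its subgroups can be generated by $r$ elements.

\begin{theorem}\label{pgroups}
Let $p$ be a prime.
\begin{enumerate}
\item The order of a finite $d$-generator $p$-group of exponent dividing $q$ is bounded in terms of $d$ and $q$ \textup{(Zelmanov \cite{ze1,ze2})}.
\item A finite $r$-generator $p$-group $L$ with $L'\leq L^{p^2}$ is powerful, and so has rank at most $r$ \textup{(Lubotzky and Mann; see \cite[Theorem 2.9]{ddms})}.
\item If the finite $p$-quotients of a finitely generated group have bounded rank, then its pro-$p$ completion is linear over $\mathbb Z_p$ \textup{(see \cite[Proposition 3.11 and Theorem 7.19]{ddms})}.
\item A finitely generated linear group satisfying a nontrivial law is soluble-by-finite \textup{(by Tits' alternative \cite{tits})}.
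\end{enumerate}
\end{theorem}

Theorem \ref{pgroups} will be used only to prove the following criterion.

\begin{proposition}\label{criterion}
Let $v=[w,{}_ny]$ be as in Theorem \ref{main}. If a residually finite group $D$ satisfies the law $v\equiv1$ and is generated by finitely many left Engel elements, then $D$ is nilpotent.
\end{proposition}

The statement is not new: it is a special case of a result of Bastos, Shumyatsky, Tortora and Tota \cite[Proposition 14]{bstt}. The proof in Section 5 adapts the method of J.~S.~Wilson's theorem on residually finite $n$-Engel groups \cite{jswilson}.

\section{Preliminaries}

We need four more textbook facts, due to Baer, Dietzmann and Gruenberg \cite[14.5.1, 14.5.2, 14.5.7, 5.2.21]{rob}.

\begin{theorem}\label{classical}
\leavevmode
\begin{enumerate}
\item If $Z_i(H)$ has finite index in $H$, then $\gamma_{i+1}(H)$ is finite.
\item Let $R_0\leq R$ and $S_0\leq S$ be normal subgroups of a group, with $R/R_0$ and $S/S_0$ finite. If $[R_0,S]=[R,S_0]=1$, then $[R,S]$ is finite.
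\item A finite normal set of elements of finite order generates a finite subgroup.
\item A finitely generated torsion-free nilpotent group is residually a finite $p$-group for every prime $p$.
\end{enumerate}
\end{theorem}

For a word $w$ and a normal subgroup $A$ of $G$, put
\[
w_G(A)=\langle A\cap G_w\rangle .
\]
This is a normal subgroup of $G$ contained in $A\cap w(G)$. For subgroups $A$ and $B$ we write $[A,{}_0B]=A$ and $[A,{}_{i+1}B]=[[A,{}_iB],B]$. The induction in the next lemma is of the kind used by Turner-Smith \cite{ts} to study marginal subgroups.

\begin{lemma}\label{multi}
Let $w$ be a multilinear commutator word in $k$ variables, and let $A$ be a normal subgroup of a group $G$. Then
\begin{enumerate}
\item $G^{(k-1)}\leq w(G)$;
\item $[A,{}_{k-1}w(G)]\leq w_G(A)$;
\item if $G/A$ is finite, then so is $w(G)/w_G(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k=1$, then $w(G)=G$ and $w_G(A)=A$. Otherwise write $w=[\alpha,\beta]$ and assume the lemma for $\alpha$ and $\beta$, each of which has at most $k-1$ variables. For $a\in G_\alpha$ and $b\in G_\beta$, the commutator $[a,b]$ is a $w$-value, and it lies in $A$ if $a$ or $b$ does. Therefore $w(G)=[\alpha(G),\beta(G)]\leq\alpha(G)\cap\beta(G)$ and
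\begin{equation}\label{rel}
[\alpha_G(A),\beta(G)]\,[\alpha(G),\beta_G(A)]\leq w_G(A).
\end{equation}
Part (1) holds because $G^{(k-2)}\leq\alpha(G)\cap\beta(G)$. Part (2) follows from \eqref{rel} and
\[
[A,{}_{k-1}w(G)]\leq[[A,{}_{k-2}\alpha(G)],\beta(G)]\leq[\alpha_G(A),\beta(G)].
\]
For (3), apply Theorem \ref{classical}(2) to the images in $G/w_G(A)$ of the pairs $\alpha_G(A)\leq\alpha(G)$ and $\beta_G(A)\leq\beta(G)$. Its hypotheses hold by induction and \eqref{rel}.
\end{proof}

The second lemma is a form of a familiar observation, also used in \cite{dms1}.

\begin{lemma}\label{closure}
Let $V$ be a normal subgroup of $G$, let $X\subseteq G$, and let $t\in G$ satisfy $[x,{}_nt]\in V$ for all $x\in X$. Then $t$ normalizes
\[
K=\langle V,\ [x,{}_jt]\mid x\in X,\ 0\leq j<n\rangle .
\]
\end{lemma}

\begin{proof}
Define $K_i$ in the same way with $i\leq j<n$, so that $K_n=V$ and $K_0=K$. The group $K_i$ is generated by $K_{i+1}$ and the elements $u=[x,{}_it]$, and $u^t=u[u,t]\in uK_{i+1}$. Thus $K_{i+1}^t=K_{i+1}$ implies $K_i^t=K_i$.
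\end{proof}

\section{Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be residually finite with $G_v$ finite. Choose a normal subgroup $N$ of finite index $e$ such that $N\cap G_v=\{1\}$. Then $N$ satisfies the law $v\equiv1$. Moreover, $[g,{}_nt]$ belongs to $N$ as soon as $g$ or $t$ does, so
\begin{equation}\label{key}
[g,{}_nt]=1\quad\text{if $g\in G_w$, $t\in G$, and $g\in N$ or $t\in N$.}
\end{equation}
Put $U=w_G(N)$. By Lemma \ref{multi}(3), $U$ has finite index in $w(G)$.

\medskip
\emph{Step 1. The subgroup $U$ is locally nilpotent and consists of right Engel elements of $G$.}

Let $X$ be a finite subset of $N\cap G_w$. Its elements are right Engel in $G$ by \eqref{key}, so their inverses are left Engel. By Proposition \ref{criterion}, $\langle X\rangle$ is nilpotent. Hence $U$ is locally nilpotent.

Now let $t\in G$. By Lemma \ref{closure} with $V=1$, the set $X$ lies in a finitely generated subgroup of $U$ normalized by $t$. That subgroup is nilpotent, so $\langle X,t\rangle$ is polycyclic. Theorem \ref{engel}(3) gives $\langle X\rangle\leq Z_m(\langle X,t\rangle)$ for some $m$, whence $[u,{}_mt]=1$ for all $u\in\langle X\rangle$. Every element of $U$ lies in some $\langle X\rangle$, and the claim follows.

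\medskip
\emph{Step 2. Any $g\in G_w$ and $t\in G$ lie in a finitely generated finite-by-nilpotent subgroup $H$.}

Set
\[
K=\langle G_v,\ g,\ [g,t],\dots,[g,{}_{n-1}t]\rangle\quad\text{and}\quad H=\langle K,t\rangle .
\]
The subgroup $K$ is finitely generated and contained in $w(G)$. It is normal in $H$ by Lemma \ref{closure} with $V=v(G)$. The subgroup $B=K\cap U$ is normal in $H$ and has finite index in $K$. It is therefore finitely generated, and so nilpotent by Step 1. In particular, $H$ satisfies the maximal condition. By Step 1 and Theorem \ref{engel}(3), we have $B\leq Z_m(H)$ for some $m$.

Some power $t^f$ with $f\geq1$ centralizes the finite group $K/B$, and is thus central in $H$ modulo $B$. So $Z_{m+1}(H)$ contains $B\langle t^f\rangle$, which has finite index in $H$. By Theorem \ref{classical}(1), $\gamma_{m+2}(H)$ is finite.

\medskip
\emph{Step 3. Every $v$-value $[g,{}_nt]$ has finite order.}

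The group $H$ of Step 2 has a finite normal subgroup $T$ such that $H/T$ is torsion-free nilpotent. Choose a prime $p$ not dividing $e$. In any finite $p$-quotient of $H$, the element $t$ has the same image as $t^{ei}$ for some $i$. Since $t^{ei}\in N$, we have $[g,{}_nt^{ei}]=1$ by \eqref{key}. Hence $[g,{}_nt]$ has trivial image in every finite $p$-quotient of $H$. By Theorem \ref{classical}(4), it lies in $T$.

\medskip
Thus $G_v$ is a finite normal set of elements of finite order, and $v(G)$ is finite by Theorem \ref{classical}(3).
\end{proof}

\section{Proposition \ref{criterion}}

\begin{proof}[Proof of Proposition \ref{criterion}]
By Theorem \ref{engel}(2), all soluble-by-finite quotients of $D$ are nilpotent. Let $k$ be the number of variables of $w$. Fix a prime $p$ and put $q=p^2\cdot n!$. For a finite $p$-quotient $P$ of $D$, set
\[
M=P^q\cap w(P)\quad\text{and}\quad L=\gamma_{k+1}(M).
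\]

\emph{Step 1. We have $L'\leq L^{p^2}$.}

Let $A$ be the image of $L$ in $Q=P/L^{p^2}L'$. The normal subgroup $w_Q(A)$ is abelian of exponent dividing $p^2$, and is generated by $w$-values. Regard $t\in Q$ as an endomorphism of this subgroup. The law $v\equiv1$ says that $(t-1)^n$ kills the generators, so $(t-1)^n=0$. For $1\leq j<n$, the integer $\binom qj=\frac qj\binom{q-1}{j-1}$ is divisible by $p^2$. Expanding $t^q=(1+(t-1))^q$, we find that $t^q$ acts trivially.

So $Q^q$ centralizes $w_Q(A)$, which contains $[A,{}_{k-1}w(Q)]$ by Lemma \ref{multi}(2). This gives $[L,{}_kM]\leq L^{p^2}L'$. On the other hand, the three subgroup lemma gives $L'=[L,\gamma_{k+1}(M)]\leq[L,{}_{k+1}M]$. Modulo $L^{p^2}$, we therefore have $[L,{}_kM]=L'=[L,{}_{k+1}M]$. As $M$ is nilpotent, these subgroups are trivial modulo $L^{p^2}$.

\medskip
\emph{Step 2. The image $D_p$ of $D$ in its pro-$p$ completion is nilpotent.}

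By Theorem \ref{pgroups}(1), the order of $P/P^q$ is bounded independently of $P$. By Lemma \ref{multi}(1), $P/w(P)$ has derived length less than $k$, while $M/L'$ has derived length at most $k+1$. Hence $P/L'$ is a quotient of $D/D^{(l)}$ for some $l$ independent of $P$. The group $D/D^{(l)}$ is finitely generated and nilpotent, so it has finite rank, say $r$.

It follows that $P/L$ has rank at most $r$, and that $L/L'$, hence also $L$, can be generated by $r$ elements. By Step 1 and Theorem \ref{pgroups}(2), $L$ has rank at most $r$. Thus every $P$ has rank at most $2r$. Parts (3) and (4) of Theorem \ref{pgroups} now show that $D_p$ is soluble-by-finite, and so nilpotent.

\medskip
\emph{Step 3. The group $D$ is nilpotent.}

Let $c$ be the nilpotency class of $D_2$. The quotient of $D/\gamma_{c+2}(D)$ by its finite torsion subgroup is residually a finite $2$-group by Theorem \ref{classical}(4), so it has class at most $c$. Therefore $\gamma_{c+1}(D)/\gamma_{c+2}(D)$ is finite. If $p$ does not divide its order, then every finite $p$-quotient $P$ of $D$ satisfies $\gamma_{c+1}(P)=\gamma_{c+2}(P)$, and so has class at most $c$.

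Applying Step 2 to the finitely many remaining primes, we obtain a single bound for the classes of all quotients of $D$ of prime-power order. Every finite quotient of $D$ is nilpotent, hence a direct product of such quotients, and so its class satisfies the same bound. Since $D$ is residually finite, it is nilpotent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} C. Acciarri and P. Shumyatsky, \emph{Varieties of groups and the problem on conciseness of words}, arXiv:2308.02209.

\bibitem{bstt} R. Bastos, P. Shumyatsky, A. Tortora and M. Tota, \emph{On groups admitting a word whose values are Engel}, Internat. J. Algebra Comput. \textbf{23} (2013), 81--89.

\bibitem{dms1} E. Detomi, M. Morigi and P. Shumyatsky, \emph{Words of Engel type are concise in residually finite groups}, Bull. Math. Sci. \textbf{9} (2019); arXiv:1711.04866.

\bibitem{dms2} E. Detomi, M. Morigi and P. Shumyatsky, \emph{Words of Engel type are concise in residually finite groups. Part II}, Groups Geom. Dyn. \textbf{14} (2020), 991--1005.

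\bibitem{ddms} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, Cambridge, 1999.

\bibitem{fm} G. A. Fern\'andez-Alcober and M. Morigi, \emph{Outer commutator words are uniformly concise}, J. London Math. Soc. (2) \textbf{82} (2010), 581--595.

\bibitem{ivanov} S. V. Ivanov, \emph{P. Hall's conjecture on the finiteness of verbal subgroups}, Izv. Vyssh. Uchebn. Zaved. Mat. (1989), no.~6, 60--70.

\bibitem{rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

\bibitem{tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{ts} R. F. Turner-Smith, \emph{Marginal subgroup properties for outer commutator words}, Proc. London Math. Soc. (3) \textbf{14} (1964), 321--341.

\bibitem{jcrwilson} J. C. R. Wilson, \emph{On outer-commutator words}, Canad. J. Math. \textbf{26} (1974), 608--620.

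\bibitem{jswilson} J. S. Wilson, \emph{Two-generator conditions for residually finite groups}, Bull. London Math. Soc. \textbf{23} (1991), 239--248.

\bibitem{ze1} E. I. Zelmanov, \emph{Solution of the restricted Burnside problem for groups of odd exponent}, Math. USSR-Izv. \textbf{36} (1991), 41--60.

\bibitem{ze2} E. I. Zelmanov, \emph{A solution of the restricted Burnside problem for $2$-groups}, Math. USSR-Sb. \textbf{72} (1992), 543--565.

\end{thebibliography}
\end{document}
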